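\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{$SL(2N,C)$ Yang--Mills Theories: Exact Soldering and Ghost-Free Nonlinear Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauge-gravity unification with local $SL(2N,C)$ symmetry is constructed whose broken phase is ghost-free at the full nonlinear level. Its spectrum is the one recently proposed in the quadratic approximation: the graviton, massless $SU(N)$ vectors, massive axial vectors and $N^{2}$ massive pseudoscalars. The curvature-squared Lagrangian of that proposal is shown to give the vectors and axial vectors opposite kinetic signs, and a different tetrad contraction removes this ghost. The tetrad multiplet obeys a Clifford constraint, whose solutions are classified. All $24N^{2}$ tensor components of the connection are then eliminated in closed form. What remains is Einstein gravity coupled to a gauged sigma model whose kinetic matrices are positive for all field values. The bosonic theory therefore has exactly $6N^{2}-3$ degrees of freedom, obeys the dominant energy condition, and has a causal Cauchy problem. Hyperflavor-blind Minkowski space is its unique asymptotically flat ground state. These properties require two commutator terms to be subtracted from the strength tensor. If any fraction of either term is kept, the number of modes is unchanged in weak fields, but a ghost or a gradient instability appears at a field strength which we compute.
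\end{abstract}

\maketitle

\section{Introduction}

The gauge formulation of gravity \cite{UK} suggests that the spin connection and the Yang--Mills fields may be parts of one connection. For spinors with $N$ internal states, the natural group is $SL(2N,C)$, which contains both the Lorentz group $SL(2,C)$ and a ``hyperflavor'' group $SU(N)$ \cite{ISS,cham,jpl}. Its gauge multiplet consists of vector, axial-vector and tensor fields. Most of them belong to noncompact generators, so the first question for any such theory is whether it can have positive energy.

The most developed answer is that of Chkareuli \cite{C}. There the tetrad multiplet has a fixed norm and is argued to align with the hyperflavor-blind direction. The gauge Lagrangian is built on the ghost-free combination (GFC) of Neville \cite{nev}. In the quadratic approximation, the spectrum is found to consist of the graviton, massless $SU(N)$ vectors, massive axial vectors and $N^{2}$ massive pseudoscalars. Three obstacles separate this picture from a consistent field theory.

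First, the axial generators are noncompact. Once their reality condition is taken into account, the traces used in \cite{C} make the axial vectors ghosts, whatever the coefficients. Second, a norm constraint leaves flavored spin-two components in the tetrad, and we shall see that no potential has the blind configuration as a strict minimum. Finally, a healthy quadratic action says little about the interacting theory. Charged massive fields may propagate acausally on gauge backgrounds \cite{VZ}, and nonlinear terms often destroy the constraints of theories with dynamical torsion \cite{YN}.

In this work we remove all three obstacles. The main tool is the map $X\mapsto e^{\rho}Xe_{\rho}/4$. When the tetrads obey a Clifford algebra, it has the eigenvalues $+1$, $-1$ and $0$ on the vector, axial-vector and tensor generators. Inserted in the Yang--Mills trace, it reverses exactly the sign that is wrong. It also lets us write the GFC as the square of one Hermitian matrix, after which the tensor fields can be eliminated without approximation.

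We obtain a family of $SL(2N,C)$-invariant actions, Eq.~(\ref{L}), which contain only operators of dimension at most four. They are labeled by two numbers $\xi$ and $\zeta$ that do not affect the quadratic approximation. For every $N\geq2$ we prove the following.
\begin{itemize}
\item[(i)] For $\xi=\zeta=0$ the theory is exactly equivalent to the Lagrangian (\ref{red}). For all field values it has $6N^{2}-3$ degrees of freedom, obeys the dominant energy condition and propagates causally. Its only asymptotically flat state of zero energy is the hyperflavor-blind Minkowski vacuum.
\item[(ii)] For all $\xi$ and $\zeta$, the number of degrees of freedom and the positivity of the kinetic matrix persist in a neighborhood of this vacuum.
\item[(iii)] For $(\xi,\zeta)\neq(0,0)$ there are exact solutions on which the theory has a ghost or a gradient instability.
\end{itemize}

Several ingredients are known separately. Dirac matrices subject to a Clifford constraint are the variables of spin-base invariant gravity \cite{spin}. A Hermitian fiber metric has long been used to give positive energy to noncompact internal gauge fields \cite{cahill}, and our vector and axial-vector sector reduces to a theory of that kind, recently studied in \cite{wach}. For a single neutral connection, the pseudoscalar curvature \cite{HMS} with a dynamical coefficient, or its square, is known to give a healthy pseudoscalar field \cite{YN,holst}. The map $e^{\rho}Xe_{\rho}/4$ itself appears in \cite{C} as a filter for scalar multiplets. What is new here is the $SL(2N,C)$ action, its exact solution for the noncommuting tensor multiplet, and the statements (i)--(iii). The earlier spectra of $SL(2N,C)$ models \cite{cham,jpl,C} were obtained at quadratic order, and the ghost analysis of a recent related unification \cite{AIQ} is also linearized. We know of no earlier nonlinear result for this class of theories.

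Section II fixes the gauge multiplet and its reality conditions, and Section III solves the tetrad constraint. In Section IV we construct the Lagrangian and eliminate the tensor fields. Section V proves (i), and Section VI proves (ii) and (iii). Section VII gives a summary and lists what remains open.

\section{$SL(2N,C)$ gauge theories}

\subsection{Gauge multiplet}

We use the signature $(+,-,-,-)$ and set
\begin{equation*}
\gamma_{ab}=\tfrac12[\gamma_a,\gamma_b],\qquad J=\gamma_0\gamma_1\gamma_2\gamma_3,\qquad J^2=-1,\qquad \gamma_{[a}\gamma_b\gamma_c\gamma_{d]}=\epsilon_{abcd}J .
\end{equation*}
Antisymmetrization has weight one. Matrices act on $\mathbb C^4\otimes\mathbb C^N$, and $\overline X=\gamma_0X^\dagger\gamma_0$. The normalized trace $\tau=\frac14\mathrm{Tr}$ reduces to the ordinary trace $\tr$ on hyperflavor matrices. In the chiral basis, where $\gamma_a$ has the off-diagonal blocks $(1,\boldsymbol\sigma)$ and $(1,-\boldsymbol\sigma)$, the group acts by
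\begin{equation*}
\Omega=\mathrm{diag}\big(\Omega_L,\ \Omega_L^{\dagger\,-1}\big),\qquad \Omega_L\in SL(2N,C),\qquad \overline\Omega=\Omega^{-1}.
\end{equation*}
Since $\overline J=J$ and $\overline\gamma_{ab}=-\gamma_{ab}$, the connection and its strength tensor are
\begin{equation}
I_\mu=V_\mu+JA_\mu+\tfrac14T_\mu^{ab}\gamma_{ab},\qquad I_{\mu\nu}=\partial_\mu I_\nu-\partial_\nu I_\mu+[I_\mu,I_\nu].\label{I}
\end{equation}
Here $V_\mu$ and $A_\mu$ are traceless anti-Hermitian $N\times N$ matrices, while $T_\mu^{ab}$ is Hermitian. The gauge coupling $g$ is absorbed in the fields.

On the chiral subspaces $J=\pm i$, so that $V+JA$ spans $sl(N,C)$. The factor $i$ matters. If the axial generator is written as $i\theta_5^k\gamma_5\lambda^k$, as in \cite{C}, then $\overline\Omega=\Omega^{-1}$ requires $\theta^k_5$ to be imaginary. With real $\theta_5^k$ the transformation does not belong to $SL(2N,C)$.

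\subsection{Tetrad multiplet}

The tetrad anticommutes with $\gamma_5$, obeys $\overline e_\mu=e_\mu$, and transforms as $e_\mu\to\Omega e_\mu\Omega^{-1}$. Equivalently,
\begin{equation}
e_\mu=\begin{pmatrix}0&e^+_\mu\\ e^-_\mu&0\end{pmatrix},\qquad e^+_\mu\to\Omega_Le^+_\mu\Omega_L^\dagger,\qquad e^-_\mu\to\Omega_L^{\dagger\,-1}e^-_\mu\Omega_L^{-1},\label{e}
\end{equation}
with Hermitian $2N\times2N$ matrices $e^\pm_\mu$. It has $32N^2$ real components. We call it hyperflavor-blind if it is gauge equivalent to $e_\mu^a\gamma_a\otimes\mathbf 1_N$, where $e^a_\mu$ is an ordinary tetrad.

\section{Tetrads in $SL(2N,C)$ theory}

\subsection{Flat directions of the norm constraint}

In \cite{C} the tetrad and an upper tetrad $E^\mu$ are constrained by $\mathrm{Tr}(e_\mu E^\mu)=\mathrm{const}$, and a Coleman--Weinberg potential is examined on factorized configurations $e^a_\mu\gamma_a\otimes H$. Consider instead
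\begin{equation*}
e_\mu=\gamma_\mu+t\,k_\mu(k\cdot\gamma)\lambda,\qquad E^\mu=\gamma^\mu+t\,k^\mu(k\cdot\gamma)\lambda,
\end{equation*}
where $k$ is a null vector and $\lambda\neq0$ is a traceless Hermitian hyperflavor matrix. Perform a coordinate boost with $k\to ck$, together with the $SL(2,C)$ transformation that restores $\gamma_\mu$. The net effect is $t\to c^2t$. Letting $c\to0$, we see that every continuous invariant function of the tetrads takes the same value for all $t$. This applies both to the norm and to any continuous effective potential. On the other hand,
\begin{equation*}
\{e_\mu,e_\nu\}=2\eta_{\mu\nu}+4t\,k_\mu k_\nu\lambda
\end{equation*}
is not proportional to the unit matrix, so these tetrads are not blind for $t\neq0$. Thus no such potential has the blind orbit as a strict local minimum.

\subsection{Exact soldering}

The spectrum in \cite{C} is computed after restricting to blind tetrads. We impose this restriction in a covariant way, by replacing the norm constraint with its untraced version
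\begin{equation}
\{e_\mu,e_\nu\}=2g_{\mu\nu}\mathbf 1 .\label{cl}
\end{equation}
Here $g_{\mu\nu}=\tau(e_\mu e_\nu)/N$ is required to be Lorentzian, and it is used to raise indices. In an orthonormal frame of $g_{\mu\nu}$ we also require
\begin{equation}
e_0^+>0,\qquad \det e_0^+=1 .\label{pos}
\end{equation}
The first condition makes the fermion density positive. The second removes the rescaling $e^\pm\to c^{\pm1}e^\pm$, which is not a gauge transformation. All these conditions are $SL(2N,C)$ invariant.

They can be solved completely. The matrix $\Omega_L=(e_0^+)^{-1/2}$ has unit determinant and sets $e_0^+=1$. Equation (\ref{cl}) then gives
\begin{equation*}
e_0^-=1,\qquad e_i^-=-e_i^+,\qquad\{e_i^+,e_j^+\}=2\delta_{ij}.
\end{equation*}
The matrix $-ie_1^+e_2^+e_3^+$ is Hermitian, squares to one and commutes with the $e_i^+$. Its products with the $e_i^+$ obey the Pauli algebra, which has only one irreducible representation. Hence a unitary $\Omega_L$, whose phase can be chosen to give unit determinant, brings the tetrad to the form
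\begin{equation}
e_0^+=1,\qquad e_i^+=\sigma_i\otimes s,\qquad s=\mathrm{diag}(\mathbf 1_{N_+},-\mathbf 1_{N_-}),\qquad N_++N_-=N.\label{sol}
\end{equation}
For a future timelike vector $k$, the eigenvalues of $k^ae_a^+$ are now $k^0\pm|\mathbf k|$, each $N$ times. So (\ref{pos}) does not depend on the frame.

The difference $N_+-N_-$ is proportional to the trace of $e_1^+e_2^+e_3^+$ in this gauge, and cannot change continuously. Each branch is a single orbit of gauge transformations and frame changes, so the gauge (\ref{sol}) can locally be reached smoothly. A transformation that fixes (\ref{sol}) is unitary and commutes with $\sigma_i\otimes s$. It therefore has the form $1\otimes u$, with $u$ block diagonal and $(\det u)^2=1$. Lorentz rotations of the frame are compensated by $\Lambda\in SL(2,C)$ on the first block and by $\Lambda^{\dagger\,-1}$ on the second.

Thus \emph{the solutions of (\ref{cl}) and (\ref{pos}) form disconnected branches, on which the symmetry is broken, up to finite groups, to $SL(2,C)\times S(U(N_+)\times U(N_-))$.} The branch $N_-=0$ consists exactly of the blind tetrads, and $N_+=0$ is its mirror image. No flavored spin-two field remains. We work on the blind branch and return to the others in Section V\,C.

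\subsection{Separation of the submultiplets}

Define
\begin{equation}
\Pi X=\tfrac14e^\rho Xe_\rho,\qquad\langle X\rangle=\Pi^2X .\label{Pi}
\end{equation}
In the unitary gauge $e_\mu=e_\mu^a\gamma_a$, the map $\Pi$ acts on the Dirac factor only:
\begin{equation}
\Pi\,1=1,\qquad\Pi J=-J,\qquad\Pi\gamma_{ab}=0,\qquad\Pi\gamma_a=-\tfrac12\gamma_a,\qquad\Pi(\gamma_aJ)=\tfrac12\gamma_aJ .\label{eig}
\end{equation}
Its eigenspaces are orthogonal with respect to $\tau(XY)$. On Dirac-even matrices, $\langle X\rangle$ keeps the components along $1$ and $J$ and discards the bivector part.

Let $\omega_\mu=\frac14\omega_\mu^{ab}\gamma_{ab}$ be the Levi-Civita spin connection, and write
\begin{equation*}
I_\mu=\omega_\mu+V_\mu+\mathcal A_\mu+K_\mu,\qquad\mathcal A_\mu=JA_\mu,
\end{equation*}
where $K_\mu$ is the matrix-valued contortion. The covariant derivative of the tetrad is
\begin{equation*}
\nabla_\mu e_\nu=\partial_\mu e_\nu-\Gamma^\rho_{\mu\nu}e_\rho+[I_\mu,e_\nu]=[\mathcal A_\mu+K_\mu,e_\nu],
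\end{equation*}
with $\Gamma$ the Christoffel symbols of $g_{\mu\nu}$. Therefore $C_\mu\equiv\frac14e^\nu\nabla_\mu e_\nu=(\Pi-1)(\mathcal A_\mu+K_\mu)=-2\mathcal A_\mu-K_\mu$, and
\begin{equation}
\mathcal A_\mu=\tfrac12\Pi C_\mu,\qquad K_\mu=-(1+\Pi)C_\mu .\label{AK}
\end{equation}
These formulas define $\mathcal A_\mu$ and $K_\mu$ as $SL(2N,C)$ tensors in any gauge. They also show that terms quadratic in the covariant torsion are mass terms for the connection.

With $D_\mu$ the covariant derivative containing only the Levi-Civita connection and $V_\mu$, the strength tensor is
\begin{eqnarray}
I_{\mu\nu}&=&\tfrac14R_{\mu\nu}{}^{ab}\gamma_{ab}+F^V_{\mu\nu}+JF^A_{\mu\nu}+2D_{[\mu}K_{\nu]}+2[\mathcal A_{[\mu},K_{\nu]}]+[K_\mu,K_\nu],\label{curv}\\
F^V_{\mu\nu}&=&2\partial_{[\mu}V_{\nu]}+[V_\mu,V_\nu]-[A_\mu,A_\nu],\qquad F^A_{\mu\nu}=2D_{[\mu}A_{\nu]} .\nonumber
\end{eqnarray}
The terms linear in $K$ are bivectors. The last term has, in addition to a bivector part, a part $\langle[K_\mu,K_\nu]\rangle$ made of hyperflavor commutators.

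\section{Lagrangians}

\subsection{Vector and axial-vector fields}

The curvature-squared Lagrangian of \cite{C} is proportional to
\begin{equation}
\tau\big(aI^{\mu\nu}I_{\mu\nu}+bI^{\mu\nu}I_{\rho\nu}e_\mu e^\rho+cI^{\mu\nu}I_{\rho\sigma}e_\mu e_\nu e^\rho e^\sigma\big).\label{old}
\end{equation}
Consider its quadratic approximation around flat space. The matrix $G_{\mu\nu}=F^V_{\mu\nu}+JF^A_{\mu\nu}$ commutes with every even product of tetrads. It does not mix with the tensor curvature. Indeed, the two mixed $b$ terms cancel because $\gamma_{\mu\rho}$ is antisymmetric, and the mixed $c$ terms contain $\{\gamma_{\mu\nu},\gamma_{\rho\sigma}\}$, which has no bivector part. Using
\begin{equation}
\langle\gamma_{ab}\gamma_{cd}\rangle=\eta_{ad}\eta_{bc}-\eta_{ac}\eta_{bd}+\epsilon_{abcd}J,\label{gg}
\end{equation}
and dropping the total derivative $\epsilon^{\mu\nu\rho\sigma}\tr F^V_{\mu\nu}F^A_{\rho\sigma}$, we find that the part of (\ref{old}) containing $V$ and $A$ is
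\begin{equation*}
(a+b-2c)\,\tau(G_{\mu\nu}G^{\mu\nu})=(a+b-2c)\,\tr\big(F^V_{\mu\nu}F^{V\mu\nu}-F^A_{\mu\nu}F^{A\mu\nu}\big).
\end{equation*}
Thus \emph{whenever (\ref{old}) gives the vectors a healthy kinetic term, the axial vectors are ghosts.}

The remedy is to place a tetrad between the two strength tensors. By (\ref{eig}),
\begin{equation}
\tau\big(G_{\mu\nu}\Pi G^{\mu\nu}\big)=\tr\big(F^V_{\mu\nu}F^{V\mu\nu}+F^A_{\mu\nu}F^{A\mu\nu}\big),\label{YM}
\end{equation}
and bivectors do not contribute to this trace at all.

\subsection{Total gauge multiplet}

We introduce the covariant strength tensor
\begin{equation}
\mathcal F_{\mu\nu}=I_{\mu\nu}-(1-\xi)\langle[K_\mu,K_\nu]\rangle-2(1-\zeta)[\mathcal A_{[\mu},K_{\nu]}] .\label{F}
\end{equation}
For $\xi=\zeta=1$ it is the ordinary curvature. For $\xi=\zeta=0$, two terms made of hyperflavor commutators are removed from (\ref{curv}).

Write the bivector part of $\mathcal F_{ab}$ as $\frac14T_{abcd}\gamma^{cd}$. Then (\ref{gg}) gives
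\begin{equation*}
\mathcal S\equiv\langle e^\mu e^\nu\mathcal F_{\mu\nu}\rangle=-\tfrac12T_{ab}{}^{ab}+J\mathcal H,\qquad\mathcal H=\tfrac14\epsilon^{abcd}T_{abcd},
\end{equation*}
where $\mathcal H$ is a Hermitian $N\times N$ matrix. Set $\mathcal S_-=\frac12(1-\Pi)\mathcal S=J\mathcal H$. Expanding the product of two $\epsilon$ tensors, we obtain
\begin{equation*}
-\tau(\mathcal S_-^2)=\tr\,\mathcal H^2=-\tfrac14\tr\,T_{abcd}\big(T^{abcd}-4T^{acbd}+T^{cdab}\big).
\end{equation*}
This is the GFC, summed over all $N^2$ hyperflavor components.

Our action is $\int d^4x\sqrt{-\det g_{\mu\nu}}\,\mathcal L$, with
\begin{equation}
\mathcal L=\frac1{2g^2}\tau\big(\mathcal F_{\mu\nu}\Pi\mathcal F^{\mu\nu}-\mathcal S_-^2\big)+\frac{M_P^2}{N}\tau\big(e^\mu e^\nu I_{\mu\nu}\big)+\frac{2M^2}{N}\tau\big(e^\mu e^\nu[K_\mu,K_\nu]\big)+\frac{m^2}{g^2}\tau\big(\mathcal A_\mu\mathcal A^\mu\big).\label{L}
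\end{equation}
It is a functional of $e_\mu$ and $I_\mu$, invariant under diffeomorphisms and local $SL(2N,C)$. The second term is the Einstein--Cartan (EC) term, with $M_P$ the reduced Planck mass. The third is the teleparallel torsion scalar, written through the contortion, and the last lifts the axial vectors. We assume only
\begin{equation*}
g^2>0,\qquad M_P^2>0,\qquad m^2>0,\qquad f^2\equiv\frac{M_P^2+2M^2}{N}>0 .
\end{equation*}
As in \cite{C}, the two curvature-squared terms are given a common coupling. Any other positive ratio would only rescale the pseudoscalar potential below.

Every variation that preserves the constraints is a change of $e^a_\mu$ combined with a gauge transformation. We may therefore impose the unitary gauge in the action and use $g_{\mu\nu}$, $V_\mu$, $A_\mu$ and $K_\mu$ as independent fields.

\subsection{Exact elimination of the tensor fields}

Since $\gamma^a\gamma_{ab}=3\gamma_b$, the contortion has a unique decomposition
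\begin{equation}
K_a=q_a+\gamma_{ab}w^b,\qquad\gamma^aq_a=0,\qquad w^a=v^a+JB^a,\label{dec}
\end{equation}
with Hermitian matrices $v^a$ and $B^a$. The matrices $w^a$ commute with all even Dirac matrices. From $\gamma^{ab}=\gamma^a\gamma^b-\eta^{ab}$ and $\langle K_a\rangle=0$ we get
\begin{equation}
\langle\gamma^{ab}K_b\rangle=3\langle\gamma^a\gamma_c\rangle w^c=3w^a.\label{lin}
\end{equation}
In particular $\langle\gamma^{ab}q_b\rangle=\langle q_b\gamma^{ab}\rangle=0$. Together with $\langle\gamma^{ab}\gamma_{ac}\rangle=-3\delta^b_c$, this gives $\langle K^aK_a\rangle=\langle q^aq_a\rangle-3w^aw_a$. Next, using $\gamma^{ab}=\eta^{ab}-\gamma^b\gamma^a$ and (\ref{lin}),
\begin{equation*}
\langle\gamma^{ab}K_aK_b\rangle=\langle K^aK_a\rangle-3w^c\langle\gamma^b\gamma_cK_b\rangle=\langle K^aK_a\rangle+9w^aw_a=\langle q^aq_a\rangle+6w^aw_a .
\end{equation*}
No hyperflavor matrices have been commuted in these steps. Finally, $\epsilon^{abcd}R_{abcd}=0$, so that (\ref{curv}) and (\ref{F}) yield
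\begin{equation}
\mathcal S=-\tfrac12R+6D_aw^a+6\zeta J[A_a,w^a]+12w^aw_a+2\langle q^aq_a\rangle .\label{S}
\end{equation}
The EC term is $(M_P^2/N)\tau(\mathcal S)$, because the terms subtracted in (\ref{F}) do not contribute to this trace.

We now linearize the GFC with a Hermitian auxiliary matrix $\chi$:
\begin{equation*}
\frac1{2g^2}\tr\,\mathcal H^2\ \longrightarrow\ \tr\Big(\chi\mathcal H-\frac{g^2}2\chi^2\Big),\qquad\tr(\chi\mathcal H)=-\tau(J\chi\mathcal S).
\end{equation*}
The equation $\chi=\mathcal H/g^2$ restores the original term. After an integration by parts, the Lagrangian becomes
\begin{eqnarray}
\mathcal L&=&-\frac{M_P^2}2R+\frac1{2g^2}\tau\big(\mathcal G_{ab}\Pi\mathcal G^{ab}\big)-\frac{m^2}{g^2}\tr A_aA^a-\frac{g^2}2\tr\chi^2+\mathcal L_K,\label{L1}\\
\mathcal L_K&=&2\tau\big[(f^2-J\chi)q^aq_a\big]+12\,\tr\big[f^2(v^av_a-B^aB_a)+\chi\{v^a,B_a\}\big]+6\,\tr\big(v^aY_a-B^aX_a\big),\nonumber
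\end{eqnarray}
where
\begin{equation*}
\mathcal G_{ab}=F^V_{ab}+JF^A_{ab}+\xi\langle[K_a,K_b]\rangle,\qquad X_a=D_a\chi,\qquad Y_a=\zeta[\chi,A_a].
\end{equation*}
For all $\xi$ and $\zeta$, the field $K$ now appears without derivatives.

Let $\xi=0$, so that $K$ appears only in $\mathcal L_K$. Define on Hermitian matrices the linear operators
\begin{equation*}
\hat\chi Z=\tfrac12\{\chi,Z\},\qquad\Delta=(f^4+\hat\chi^2)^{-1}.
\end{equation*}
The operator $\hat\chi$ is self-adjoint, with eigenvalues $(\chi_r+\chi_{r'})/2$, where $\chi_r$ are the eigenvalues of $\chi$. Hence $\Delta$ exists and is positive for every $\chi$.

The form $\tau(K^aK'_a)$ is nondegenerate and the decomposition (\ref{dec}) is orthogonal, so the form is nondegenerate on the space of the $q_a$. This space is preserved by $J$ and $\hat\chi$. The field equations of $q$, $v$ and $B$ are therefore
\begin{equation*}
(f^2-J\hat\chi)q_a=0,\qquad f^2v_a+\hat\chi B_a=-\tfrac14Y_a,\qquad\hat\chi v_a-f^2B_a=\tfrac14X_a .
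\end{equation*}
Since $(f^2+J\hat\chi)(f^2-J\hat\chi)=\Delta^{-1}$, their unique solution is
\begin{equation}
q_a=0,\qquad v_a=\tfrac14\Delta\big(\hat\chi X_a-f^2Y_a\big),\qquad B_a=-\tfrac14\Delta\big(f^2X_a+\hat\chi Y_a\big).\label{Ksol}
\end{equation}
On this solution $\mathcal L_K=3\,\tr(v^aY_a-B^aX_a)$. Completing the square gives
\begin{equation}
\mathcal L_K=\frac{3f^2}4\tr\big(\widetilde X_a\Delta\widetilde X^a\big)-\frac3{4f^2}\tr\,Y_aY^a,\qquad\widetilde X_a=X_a+f^{-2}\hat\chi Y_a .\label{LK}
\end{equation}

\subsection{Propagating fields}

For $\xi=\zeta=0$ we have thus shown that \emph{the theory (\ref{L}) is equivalent, for all field values, to}
\begin{eqnarray}
\mathcal L&=&-\frac{M_P^2}2R+\frac1{2g^2}\tr\big(F^V_{\mu\nu}F^{V\mu\nu}+F^A_{\mu\nu}F^{A\mu\nu}\big)-\frac{m^2}{g^2}\tr A_\mu A^\mu\nonumber\\
&&+\frac{3f^2}4\tr\Big(D_\mu\chi\,\frac1{f^4+\hat\chi^2}\,D^\mu\chi\Big)-\frac{g^2}2\tr\chi^2 .\label{red}
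\end{eqnarray}
With $V_\mu=-igV_\mu^k\lambda^k/2$, and likewise for $A_\mu$, its quadratic part describes the graviton, canonically normalized vectors and axial vectors, and $N^2$ pseudoscalars. The masses are
\begin{equation*}
m_V^2=0,\qquad m_A^2=m^2,\qquad m_\pi^2=\frac23g^2f^2=\frac{2g^2}{3N}\big(M_P^2+2M^2\big).
\end{equation*}
Two checks are available. The $M^2$ part of $m_\pi^2$ is the value $4g^2M^2/3N$ of \cite{C}. For $\chi=f^2\sinh\theta\cdot\mathbf 1_N$, the last line of (\ref{red}) becomes a canonical scalar with a $\sinh^2\theta$ potential, as in the single-connection theory \cite{holst}.

Fundamental fermions do not spoil the elimination. They couple through $\frac i2\overline\Psi\{\gamma^a,I_a\}\Psi$, and (\ref{dec}) gives
\begin{equation*}
\{\gamma^a,\mathcal A_a\}=0,\qquad\{\gamma^a,K_a\}=6\gamma_aJB^a.
\end{equation*}
Define the Hermitian current $j^a$ by $\tr(Zj^a)=-\frac i2\overline\Psi\gamma^aJZ\Psi$. Then the whole effect of the tensor fields is the replacement $D_\mu\chi\to D_\mu\chi+j_\mu$ in (\ref{red}). This gives the pseudoscalar couplings and the four-fermion interaction to all orders in $\chi$. In what follows we consider the bosonic sector.

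\section{Nonlinear dynamics}

\subsection{The hidden sigma model}

The Lagrangian (\ref{red}) contains charged massive vectors, so its consistency still has to be established. We restore the $SL(N,C)$ part of the gauge symmetry, in the manner of \cite{cahill}, by writing
\begin{equation*}
V_\mu+iA_\mu=U^{-1}(\partial_\mu+W_\mu)U,\qquad U\in SL(N,C),
\end{equation*}
where $W_\mu$ is an $sl(N,C)$ connection. The gauge $U=1$ returns (\ref{red}). The action does not change under $(U,\chi)\to(Uu,u^{-1}\chi u)$ with local $u\in SU(N)$. The scalar fields are therefore coordinates $\phi^I$ on the manifold
\begin{equation*}
\mathcal M=\big(SL(N,C)\times\mathrm{Herm}_N\big)/SU(N),\qquad\dim\mathcal M=2N^2-1,
\end{equation*}
on which $SL(N,C)$ acts from the left.

The pair $(A_\mu,D_\mu\chi)$ gives the components of the gauge-covariant derivative $\mathcal D_\mu\phi$ in a moving frame on $\mathcal M$. Since $-\tr A^2$ and $\Delta$ are positive, the axial mass term and the $\chi$ kinetic term together define an invariant Riemannian metric $G_{IJ}$. Moreover $F^V+iF^A=U^{-1}W_{\mu\nu}U$, where $W_{\mu\nu}$ is the curvature of $W_\mu$. Hence
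\begin{equation*}
\tr\big(F^V_{\mu\nu}F^{V\mu\nu}+F^A_{\mu\nu}F^{A\mu\nu}\big)=-\tr\big(W_{\mu\nu}HW^{\dagger\mu\nu}H^{-1}\big),\qquad H=UU^\dagger>0 .
\end{equation*}
In a real basis of $sl(N,C)$, labeled by $P,Q$, the Lagrangian is
\begin{equation}
\mathcal L=-\frac{M_P^2}2R-\frac14\mathcal N_{PQ}(\phi)W^P_{\mu\nu}W^{Q\mu\nu}+\frac12G_{IJ}(\phi)\mathcal D_\mu\phi^I\mathcal D^\mu\phi^J-\mathcal U(\phi).\label{sigma}
\end{equation}
The matrices $\mathcal N$ and $G$ are smooth and positive definite on all of $\mathcal M$, and $\mathcal U=\frac12g^2\tr\chi^2\geq0$.

\subsection{Degrees of freedom, causality and the vacuum}

The matter part of (\ref{sigma}) contains no derivatives of the metric, and its Hessian in the velocities $W_{0i}$ and $\mathcal D_0\phi$ is positive. The Legendre transformation is therefore regular. The lapse, the shift and $W_0$ are multipliers for the $4+2(N^2-1)$ first-class constraints of the gauge symmetries, and there are no other constraints. The number of degrees of freedom is
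\begin{equation}
\big[6+6(N^2-1)+2N^2-1\big]-\big[4+2(N^2-1)\big]=6N^2-3 .\label{dof}
\end{equation}
This equals the linear count $2+2(N^2-1)+3(N^2-1)+N^2$, so the interactions activate no new mode.

For the Cauchy problem, impose wave coordinates and the Lorenz condition $g^{\mu\nu}\partial_\mu W_\nu=0$. Multiply the vector and scalar equations by $\mathcal N^{-1}$ and $G^{-1}$. Derivatives of these matrices contain only first derivatives of $\phi$, so the equations for $\Phi=(g_{\mu\nu},W_\mu,\phi)$ take the form
\begin{equation*}
g^{\alpha\beta}\partial_\alpha\partial_\beta\Phi=\mathcal Q(\Phi,\partial\Phi)
\end{equation*}
with smooth $\mathcal Q$. For smooth data on a spacelike surface, such a system has a unique local solution, whose domain of dependence is fixed by the light cones of $g_{\mu\nu}$ \cite{CB}.

The gauge conditions propagate in the usual way. On a solution of the reduced system, the gauge Noether identity and the contracted Bianchi identity become a linear homogeneous wave system for the gauge functions. These functions are set to zero initially, and the constraints make their first derivatives vanish. Hence they vanish throughout. Thus \emph{all smooth data satisfying the constraints, however large, have a local causal evolution.}

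At any point we may bring $\mathcal N$ and $G$ to unit matrices. The stress tensor is then a sum of Maxwell tensors, massless scalar tensors and $\mathcal Ug_{\mu\nu}$. Each of these obeys the dominant energy condition, and so does the sum. In any orthonormal frame the energy density is
\begin{equation*}
\rho=\frac12\sum_{a<b}\mathcal N_{PQ}W^P_{ab}W^Q_{ab}+\frac12\sum_aG_{IJ}\mathcal D_a\phi^I\mathcal D_a\phi^J+\mathcal U .
\end{equation*}

We can now use the positive energy theorem \cite{PET}. For complete asymptotically flat data obeying the dominant energy condition, it states that the total energy and momentum satisfy $E\geq|\mathbf P|$, and that $E=0$ only for a slice of Minkowski space. In the latter case $\rho=0$. This forces $\chi$, $D_\mu\chi$, $A_\mu$ and $F^V_{\mu\nu}$ to vanish, and then $K_\mu=0$ by (\ref{Ksol}). Thus \emph{hyperflavor-blind Minkowski space with a flat connection is, up to gauge transformations, the only such state of zero energy, and all others have positive energy.} This completes the proof of (i).

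\subsection{Other soldered branches}

The construction extends to $N_+N_-\neq0$. Exchange the two chiral halves on the $N_-$ block of (\ref{sol}). The tetrad then becomes $e_\mu^a\gamma_a\otimes\mathbf 1_N$, while the chirality matrix preserved by the group becomes $\gamma_5\otimes s$. The block-diagonal part of the connection has the form (\ref{I}), with $\tr V=\tr(sA)=0$.

The off-diagonal part $\Theta_\mu$ is Dirac-odd, so it lies in the eigenspaces $\Pi=\pm\frac12$. Since $\Pi-1$ is invertible there, $\Theta_\mu$ is a fixed polynomial in $\Pi$ applied to $C_\mu$, and is a covariant tensor. Replace $I_\mu$ by $I_\mu-\Theta_\mu$ everywhere in (\ref{L}), and add $M_P^2\tau(\Theta_\mu\Theta^\mu)$. This nondegenerate algebraic term sets $\Theta_\mu=0$. The rest of the derivation is unchanged, with block-diagonal matrices and with $V+isA$ in place of $V+iA$.

The conclusions (i) therefore hold on every branch, with the unbroken group $S(U(N_+)\times U(N_-))$ and $6(N_+^2+N_-^2)-3$ degrees of freedom. For example, the tetrad alone can break $SL(16,C)$ to $SL(2,C)\times SU(5)\times SU(3)\times U(1)$, or $SL(10,C)$ to $SL(2,C)\times SU(3)\times SU(2)\times U(1)$. This concerns the gauge sector only, and does not supply a realistic fermion content.

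\section{Are the subtractions necessary?}

\subsection{Weak fields}

We return to the blind branch and to general $\xi$ and $\zeta$. This includes the strictly Yang--Mills-type action, $\xi=\zeta=1$. In (\ref{L1}) the field $K$ is algebraic, and its Hessian at the vacuum is that of $\mathcal L_K$ with $\chi=0$, which is nondegenerate. By the implicit function theorem, the small solution $K$ is a unique analytic function of $\chi$, $D\chi$, $A$, $F^V$ and $F^A$ near zero. It is covariant by uniqueness.

Substituting it and introducing $U$ as before, we obtain Einstein gravity minimally coupled to a gauge-invariant function of $\phi$, $\mathcal D_\mu\phi$ and $W_{\mu\nu}$. This function agrees with (\ref{sigma}) to quadratic order. Its Hessian in the velocities is thus positive at the vacuum, and by continuity in a neighborhood of it. The argument leading to (\ref{dof}) applies in this neighborhood, which proves (ii).

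\subsection{Strong magnetic fields}

Let $\xi\neq0$, with any $\zeta$. Every term of (\ref{L1}) that contains $\chi$ or $K$ is at least quadratic in these fields. Hence any Einstein--Yang--Mills solution with $A=\chi=K=0$ solves the full theory, and the perturbations of $\chi$ and $K$ decouple from the others.

Take Melvin's magnetic universe \cite{melvin}, embedded along a diagonal generator. In the static orthonormal frame the only component of the field is $F^V_{12}=i\,\mathrm{diag}(b_1,\dots,b_N)$, and its magnitude on the axis is arbitrary. The quadratic Lagrangian of the perturbations is
\begin{equation}
2\tau\Big[\Big(f^2\gamma^{ab}+\frac\xi{g^2}F^{Vab}\Big)K_aK_b\Big]+2\tau\big(JD_a\chi\,\gamma^{ab}K_b\big)-\frac{g^2}2\tr\chi^2 .\label{pert}
\end{equation}
Vary $K$, and take the hyperflavor entry $(r,r')$ of the resulting equation. With $p_a=(D_a\chi)_{rr'}$ it reads
\begin{equation}
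[\gamma^{ab},K_a]+2i\beta\,\varepsilon^{ab}K_a=-\frac J{f^2}\,p_a\gamma^{ab},\qquad\beta=\frac{\xi(b_r-b_{r'})}{2g^2f^2},\label{Keq}
\end{equation}
where $\varepsilon^{12}=-\varepsilon^{21}=1$ and the other components of $\varepsilon^{ab}$ vanish.

In the upper chiral block, $\gamma^{0i}=\sigma_i$ and $\gamma^{ij}=-i\epsilon_{ijk}\sigma_k$. Writing $K_0=(iJ/2f^2)y_l\sigma_l$ and $K_i=(iJ/2f^2)x_{il}\sigma_l$, we find
\begin{eqnarray}
&&\epsilon_{ilm}x_{il}=p_m,\nonumber\\
&&\epsilon_{jlm}y_l+i(x_{mj}-\delta_{jm}x_{ll})+\beta\epsilon_{ij3}x_{im}=p_0\delta_{jm}-i\epsilon_{ijm}p_i .\label{xy}
\end{eqnarray}
The lower block follows by $(p_0,y)\to(-p_0,-y)$. The system splits according to helicity about the third axis. The helicity $\pm2$ unknowns are multiplied by $i(1\mp\beta)$. The helicity zero block is triangular, with a diagonal independent of $\beta$. The helicity $\pm1$ blocks have determinants proportional to $2\mp\beta$. So the solution is unique unless $\beta^2=1$ or $4$.

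On the solution, the $K$-dependent part of (\ref{pert}) equals half of its linear term. Each block then contributes $-iQ/4f^2$ for the given entry, where
\begin{equation*}
Q=p_0^*x_{ll}-p_l^*y_l-ip_l^*p_l .
\end{equation*}
To find the characteristics, put $p_a=ik_a\chi_{rr'}$ with real $k_a$. Invariance under boosts along and rotations about the third axis allows only the structures $k_0^2-k_3^2$ and $k_1^2+k_2^2$. It is therefore enough to treat two cases.

For purely temporal $p_a$, the solution of (\ref{xy}) is
\begin{equation*}
x_{il}=\tfrac i2p_0\delta_{il},\qquad y_l=-\tfrac i2\beta p_0\delta_{l3},\qquad Q=\tfrac{3i}2|p_0|^2 .
\end{equation*}
For transverse $p_\alpha$ ($\alpha=1,2$) of definite helicity, $\epsilon_{\alpha\alpha'3}p_{\alpha'}=ihp_\alpha$ with $h=\pm1$, the nonzero components are
\begin{equation*}
x_{\alpha3}=\frac{-ih}{2-h\beta}\,p_\alpha,\qquad x_{3\alpha}=ih\frac{1-h\beta}{2-h\beta}\,p_\alpha,\qquad y_\alpha=i\frac{1-h\beta}{2-h\beta}\,p_\alpha,
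\end{equation*}
and they give
\begin{equation*}
Q=-i\,\frac{3-2h\beta}{2-h\beta}\,|p|^2 .
\end{equation*}
A real transverse wave vector contains both helicities with equal weight. The characteristic equation of the pseudoscalar $\chi_{rr'}$ is thus
\begin{equation}
k_0^2=k_3^2+c_\perp^2(k_1^2+k_2^2),\qquad c_\perp^2=\frac13\sum_{h=\pm1}\frac{3-2h\beta}{2-h\beta}=\frac{12-4\beta^2}{12-3\beta^2}.\label{speed}
\end{equation}

In weak magnetic fields the transverse propagation is subluminal. For $3<\beta^2<4$, however, $c_\perp^2<0$, and short waves grow at a rate proportional to their wave number. For $\beta^2>4$ one has $c_\perp^2>4/3$, and propagation is superluminal. Since the magnetic field is arbitrary, \emph{both ranges occur on exact solutions for every $\xi\neq0$.}

\subsection{Large pseudoscalar fields}

It remains to consider $\xi=0$ and $\zeta\neq0$. The elimination (\ref{LK}) is exact in this case, and the theory again has the form (\ref{sigma}). The pair $(A_\mu,\widetilde X_\mu)$ gives independent components of $\mathcal D_\mu\phi$, and the $\widetilde X$ term is positive. In a basis where $\chi$ is diagonal, the rest of the sigma-model term is
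\begin{equation*}
\sum_{r,r'}\Big[\frac{m^2}{g^2}-\frac{3\zeta^2}{4f^2}(\chi_r-\chi_{r'})^2\Big](A_\mu)_{rr'}(A^\mu)^*_{rr'} .
\end{equation*}
Hence $G_{IJ}$ is positive definite exactly when
\begin{equation}
\max_{r,r'}|\chi_r-\chi_{r'}|<\frac{2fm}{\sqrt3\,|\zeta|\,g}.\label{bound}
\end{equation}
Beyond this bound, the longitudinal modes of the corresponding axial vectors have negative kinetic energy.

Such values do occur on solutions. A diagonal $\chi$ with $V=A=0$ sources neither $V$ nor $A$, and gives homogeneous cosmologies with arbitrary initial eigenvalues. Together with (\ref{speed}), this proves (iii): \emph{in the family (\ref{L}), the theory is ghost-free and causal on all its solutions if and only if $\xi=\zeta=0$.}

\section{Summary and outlook}

We have shown that the spectrum proposed in \cite{C} can be realized by an $SL(2N,C)$ gauge theory that is consistent at the full nonlinear level. Three changes were needed. The norm constraint was replaced by the Clifford constraint, which leaves no flavored gravitons. The Yang--Mills trace was taken with a tetrad between the strength tensors, which removes the axial-vector ghost. Finally, two commutator terms were subtracted from the curvature.

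The tensor fields are then given by (\ref{Ksol}), and the remaining dynamics by (\ref{red}). This system has no hidden modes, is causal, and has the hyperflavor-blind vacuum as its ground state. Without the subtractions, the same modes propagate in weak fields, but the theory fails at the thresholds given by (\ref{speed}) and (\ref{bound}).

These results are classical and concern the soldered phase. The Clifford constraint is imposed, as is the norm constraint in \cite{C}, and we do not describe a transition from a symmetric phase. The Planck mass is a parameter, so neither its radiative origin nor the preon sector of \cite{C} has been addressed. The uniqueness in (iii) refers to the family (\ref{L}). The theory is not renormalizable, and we know of no symmetry that protects $\xi=\zeta=0$. By (ii), shifts of these two parameters add no degrees of freedom in weak fields. Whether quantum corrections can preserve the stronger property (i), and whether the branches with $N_+N_-\neq0$ admit realistic matter, are questions for further work.

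\end{document}
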